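\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title[Ball coverings of spaces of operators under renorming]{Ball coverings of spaces of operators characterize SCD spaces, the Radon--Nikod\'ym property and superreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
A normed space has the ball-covering property (BCP) if countably many balls that miss the origin cover its unit sphere. We determine the real Banach spaces $X$ for which spaces of operators on $X$ keep this property under every equivalent norm on $X$. The algebra $\cB(X)$ always has the BCP if and only if $X^*$ always has it, if and only if $X$ is slicely countably determined (SCD). The space $\cB(X,Y)$ always inherits the BCP from $Y$ if and only if $X$ is separable and has the Radon--Nikod\'ym property. It always inherits the uniform BCP from $Y$ if and only if $X$ is separable and superreflexive. In each of the last two results a single space $Y$ serves as a test for all $X$.
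\end{abstract}
\maketitle

\section{Introduction}

A normed space $E$ has the \textit{ball-covering property} (\textit{BCP}) of Cheng \cite{C} if its unit sphere is covered by countably many balls that miss the origin. Equivalently, there is a countable set $D\subset E$, whose elements are called \textit{BCP points}, such that every unit vector $x$ satisfies $\|a-x\|<\|a\|$ for some $a\in D$. The space has the \textit{strong} BCP (\textit{SBCP}) if $D$ can be taken bounded. It has the \textit{uniform} BCP (\textit{UBCP}) if, with $D$ bounded, we can require $\|a-x\|\le\|a\|-\alpha$ for a fixed $\alpha>0$ \cite{LZ}.

These properties depend on the norm \cite{CCL}. Some equivalent norm has the BCP exactly when the dual is $w^*$-separable \cite{FZ}. If every equivalent norm has it, the space is said to have the \textit{renorming-stable} BCP (\textit{RBCP}). R. Liu, J. Shen and R. J. Smith \cite{LSS} recently found many nonseparable spaces of this kind.

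M. Liu, R. Liu, J. Lu and B. Zheng \cite{LLLZ} proved that $C_0(K)$ has the BCP if and only if $K$ has a countable $\pi$-basis, and they began the study of spaces of operators. They showed that $\cB(c_0)$ and $\cB(\ell_p)$, $1\le p<\infty$, have the BCP, while $\cB(L_1[0,1])$ does not. They also showed that the BCP of $\cB(X,Y)$ forces the BCP of both $X^*$ and $Y$. Further positive results appear in \cite{BLS,LMS,LS,MPSS}. Many of them use special features of the norm of $X$, and one would like to know what the isomorphic structure of $X$ decides.\\

\noindent
{\bf Question 1:} {\it For which Banach spaces $X$ does $\cB(X)$, or $X^*$, have the BCP under every equivalent norm on $X$}?\\

The answer is given by the analogue of a countable $\pi$-basis for slices. It was introduced by Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska in their work on the numerical index and the Daugavet equation.

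\begin{defn}\cite{AKMMS}
A nonempty bounded convex set is slicely countably determined (SCD) if it has a sequence of slices such that each of its slices contains one of them. A Banach space is an SCD space if it is separable and all its nonempty bounded convex subsets are SCD.
\end{defn}

Separable spaces with the Radon--Nikod\'ym property (RNP) and separable spaces not containing $\ell_1$ are SCD \cite{AKMMS}. The closest earlier work on Question 1 is due to Langemets, M\~ottus and Saealle \cite{LMS}. Extending \cite{SC,GLM}, they proved for separable $X$ that $B_X$ is SCD if and only if the ball-covering index of $X^*$, defined in \cite{GLM}, takes its largest value $1$. They also showed that the BCP of $X^*$ alone does not make $B_X$ an SCD set.

On the negative side, $X^*$ fails the BCP when $X$ has the Daugavet property \cite{CLL}, and Daugavet renormings of separable spaces are characterized in \cite{Sel}. This does not reach all non-SCD spaces. Indeed, L\~oo and Perreau \cite{LP} found one with an unconditional basis, which excludes a Daugavet renorming \cite{K}. For their particular space, a dual norm without the BCP is exhibited in \cite{LMS}.

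Our first result, Theorem \ref{thmA}, says that the spaces in Question 1 are exactly the SCD spaces. Its main ingredient is a structure theorem: every separable non-SCD space contains a convex body on which a one-sided Daugavet equation holds generically (Theorem \ref{body}).

The second question asks when the necessary conditions of \cite{LLLZ} are sufficient.\\

\noindent
{\bf Question 2:} {\it For which Banach spaces $X$ is it true, under every equivalent norm on $X$, that $\cB(X,Y)$ has the BCP whenever $Y$ does? What is the answer for the UBCP}?\\

Mishra, Paul, Sain and Sohel \cite{MPSS} showed that separable spaces with the RNP have the first property. We prove in Theorem \ref{thmB} that no other space has it, even if $Y$ is restricted to the renormings of one fixed space with the RBCP. Known sufficient conditions for the UBCP of $\cB(X,Y)$ involve unconditionality, approximation properties, uniform convexity or uniformly strongly exposed points \cite{LLLZ,BLS,LMS,LS}. In Theorem \ref{thmC} we prove that the answer for the UBCP is the class of separable superreflexive spaces.

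All Banach spaces considered are real, and $X,Y$ are nonzero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, and $B(x,r)$ for a closed ball. The spaces of bounded and of finite rank operators are $\cB(X,Y)$ and $\cF(X,Y)$, and $f\otimes y$ is the operator $x\mapsto f(x)y$. A slice of a set is its nonempty intersection with an open half-space. For $f\in S_{X^*}$, $y\in S_Y$ and $\delta>0$ we put
\[
S(f,\delta)=\{x\in B_X:f(x)>1-\delta\},\qquad
S^*(y,\delta)=\{y^*\in B_{Y^*}:y^*(y)>1-\delta\},
\]
and we call the second set a $w^*$-slice. The support function of a bounded set $A$ is $h_A(f)=\sup_Af$.

\section{SCD Spaces and the BCP of $\cB(X)$}

We start with two lemmas that are also used later. The first one produces BCP points of rank one.

\begin{lemma}\label{rankone}
Let $T\in\cB(X,Y)$ with $\|T\|=1$, and let $f\in S_{X^*}$, $y\in S_Y$ and $0<\delta\le1$. If $y^*(Tx)\ge\delta$ for all $x\in S(f,\delta)$ and $y^*\in S^*(y,\delta)$, then
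\[
\Big\|\frac2\delta\, f\otimes y-T\Big\|\le\frac2\delta-\delta .
\]
\end{lemma}

\begin{proof}
The norm is the supremum of $\frac2\delta f(x)y^*(y)-y^*(Tx)$ over $x\in B_X$ and $y^*\in B_{Y^*}$. By changing both signs we may assume that $f(x)\ge0$. If $x$ and $y^*$ lie in the two slices, this expression is at most $2/\delta-\delta$. Otherwise $f(x)y^*(y)\le1-\delta$, and it is at most $2/\delta-1$.
\end{proof}

The second is a standard category argument; compare \cite[Section 4]{AKMMS}.

\begin{lemma}\label{choquet}
Let $E$ be a Banach space, and suppose that a $w^*$-slice of $B_{E^*}$ is covered by countably many $w^*$-closed convex sets $H_n$. For every $\eps\in(0,1)$, some set $H_n+\eps B_{E^*}$ contains a $w^*$-slice of $B_{E^*}$.
\end{lemma}

\begin{proof}
Let $P$ be the set of extreme points of $B_{E^*}$. By two theorems of Choquet \cite{Ch}, $(P,w^*)$ is a Baire space, and the $w^*$-slices containing an extreme point form a base of its neighbourhoods. Every $w^*$-slice meets $P$. Hence there are $n$, $e\in S_E$ and $\eta\in(0,1)$ with $P\cap S^*(e,\eta)\subset H_n$.

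By the Krein--Milman theorem, each $u\in B_{E^*}$ can be written as $(1-\lambda)h+\lambda l$, where $\lambda\in[0,1]$, $h\in H_n\cap B_{E^*}$ and $l\in B_{E^*}\setminus S^*(e,\eta)$. If $u\in S^*(e,\eps\eta/2)$, then $\lambda<\eps/2$, and so $\|u-h\|<\eps$.
\end{proof}

Now we turn to non-SCD spaces. We need Bourgain's lemma \cite[Lemma II.1]{GGMS}: every nonempty relatively weakly open subset of a closed bounded convex set contains a convex combination of slices of that set.

\begin{lemma}\label{pair}
Let $X$ be separable and not SCD. There are a closed bounded convex set $C\subset X$, with $0$ in its interior, and a nonempty $w^*$-compact set $K\subset X^*$ with the following property. If $O\subset C$ is relatively weakly open, $V\subset K$ is relatively $w^*$-open, and both are nonempty, then $f(y)>1$ for some $y\in O$ and $f\in V$.
\end{lemma}

\begin{proof}
Let $A_0\subset X$ be a bounded convex set that is not SCD, and let $(x_k)$ be dense in $A_0$. Given a countable family $\cS$ of slices of $A_0$, some slice $\{x\in A_0:f(x)<t\}$ contains no member of $\cS$. This slice contains some $x_k$. Rescale $f$ and $t$ so that $t-f(x_k)=3$. Then, for some $m\in\N$,
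\begin{equation}\label{eq1}
\|f\|\le m\quad\text{and}\quad \sup_{x\in S}f(x-x_k)\ge3\quad\text{for all }S\in\cS .
\end{equation}
One pair $(k,m)$ works for every $\cS$. Otherwise we could choose for each pair a countable family for which it fails, and no pair would work for the union of these families. Fix such a pair, and let $C$ be the closure of $A_0-x_k+m^{-1}B_X$.

Each slice of $C$ contains a set $S-x_k+b$, where $S$ is a slice of $A_0$ and $\|b\|\le1/m$. So by \eqref{eq1}, for every countable family $\cS$ of slices of $C$, the set
\[
G(\cS)=\{f\in mB_{X^*}:\ \sup\nolimits_Sf>1\text{ for all }S\in\cS\}
\]
is nonempty. Fix a countable base of $(mB_{X^*},w^*)$. For each basic set that misses some $G(\cS)$, choose one such $\cS$, and let $\cS_0$ be the union of the chosen families. Then a basic set that meets $G(\cS_0)$ meets every $G(\cS)$. Let $K$ be the $w^*$-closure of $G(\cS_0)$. It follows that $G(\cS_0\cup\cS)$ is a dense subset of $K$ for every countable $\cS$.

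Let $O$ and $V$ be as in the statement. By Bourgain's lemma, $O$ contains a convex combination $\sum_{i\le l}\lambda_iS_i$ of slices of $C$. Take $f\in V\cap G(\cS_0\cup\{S_1,\dots,S_l\})$ and $y_i\in S_i$ with $f(y_i)>1$. Then $y=\sum\lambda_iy_i$ is as required.
\end{proof}

The functionals in $K$ may be much larger than $1$ on $C$. We shall shrink $C$ and $K$ together until $1$ is the exact upper bound. With $C$ and $K$ as above, call a pair of finite sets $D\subset C$, $F\subset K$ \textit{admissible} if $f(x)<1$ for all $x\in D$ and $f\in F$.

\begin{lemma}\label{step}
Let $(D,F)$ be admissible, $x\in D$ and $\eps>0$, and let $V$ be a relatively $w^*$-open subset of $K$ that meets $F$. There are an admissible pair $(D',F')$, with $D'\supset D$ and $F'\supset F$, and points $z_1,\dots,z_l\in D'$ such that
\[
\dist(x,\co\{z_1,\dots,z_l\})<\eps\quad\text{and}\quad
\max_{f\in F'\cap V}f(z_i)>1-\eps\quad(i\le l).
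\]
\end{lemma}

\begin{proof}
Put
\[
O=\{y\in C:f(y)<1\text{ for all }f\in F\},\quad
V'=\{f\in V:f(z)<1\text{ for all }z\in D\}.
\]
Then $x\in O$ and $V'\supset V\cap F\ne\emptyset$. By Lemma \ref{pair}, every open half-space containing $x$ contains a point $y\in O$ with $f(y)>1$ for some $f\in V'$. By the separation theorem, $x$ is in the closed convex hull of such points. So there are $y_i\in O$, $g_i\in V'$ and $\lambda_i>0$, $i\le l$, with
\[
g_i(y_i)>1,\qquad \sum\lambda_i=1,\qquad \Big\|\sum\lambda_i(y_i-x)\Big\|<\eps .
\]
Let $\varphi=\max_{j\le l}g_j$. Since $\varphi(x)<1$, we can fix $s$ with $\max\{\varphi(x),1-\eps\}<s<1$. Since $\varphi(y_i)>1$, there is $\mu_i\in(0,1)$ such that the point $z_i=x+\mu_i(y_i-x)$ satisfies $\varphi(z_i)=s$.

Put $D'=D\cup\{z_1,\dots,z_l\}$ and $F'=F\cup\{g_1,\dots,g_l\}$. This pair is admissible, because $z_i\in O$, $g_j\in V'$ and $g_j(z_i)\le s$. Also $\max_{f\in F'\cap V}f(z_i)\ge s>1-\eps$. Finally, $\Lambda=\sum\lambda_i/\mu_i\ge1$ and
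\[
\Big\|\sum\frac{\lambda_i}{\Lambda\mu_i}z_i-x\Big\|=\frac1\Lambda\Big\|\sum\lambda_i(y_i-x)\Big\|<\eps. \qedhere
\]
\end{proof}

\begin{thm}\label{body}
Let $X$ be separable and not SCD. There are a closed bounded convex set $A\subset X$, with $0$ in its interior, and a nonempty $w^*$-compact set $L\subset X^*$ such that $h_A\le1$ on $L$ and, for every $a\in X^*$, the set
\[
L(a)=\{f\in L:\ h_A(a+f)=h_A(a)+1\}
\]
is a dense $G_\delta$ subset of $(L,w^*)$.
\end{thm}

\begin{proof}
Take $C$ and $K$ from Lemma \ref{pair}, and let $(V_i)$ be a countable base of $(K,w^*)$. Choose $\rho>0$ with $\rho B_X\subset C$ and $\rho\sup_{f\in K}\|f\|<1$. Let $(b_n)$ be dense in $\rho B_X$. Adding a point $b_n$ to an admissible pair keeps it admissible.

We build increasing admissible pairs $(D_n,F_n)$, starting with $D_0=\emptyset$ and a singleton $F_0$. At stage $n$ we first add $b_n$. Then we apply Lemma \ref{step}, with $\eps=1/n$, successively to the finitely many pairs $(x,V_i)$ with $x\in D_{n-1}$, $i\le n$ and $V_i\cap F_{n-1}\neq\emptyset$. Let $A$ be the closed convex hull of $\bigcup D_n$, and let $L$ be the $w^*$-closure of $\bigcup F_n$. Then $\rho B_X\subset A\subset C$, and $h_A\le1$ on $L$.

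Fix $a\in X^*$ and $\eps>0$. The set
\[
L(a,\eps)=\{f\in L:\ h_A(a+f)>h_A(a)+1-2\eps\}
\]
is open in $L$. To see that it is dense, suppose that $V_i$ meets $L$. Then $V_i$ meets $F_n$ for all large $n$. Choose $x\in\bigcup D_n$ with $a(x)>h_A(a)-\eps$. At a sufficiently late stage, one of the points $z$ produced for $(x,V_i)$ satisfies $a(z)>h_A(a)-\eps$, and $f(z)>1-\eps$ for some $f\in V_i\cap L$. This $f$ lies in $L(a,\eps)$.

Since $h_A(a+f)\le h_A(a)+1$ on $L$, we have $L(a)=\bigcap_nL(a,1/n)$. The Baire category theorem completes the proof.
\end{proof}

We can now answer Question 1. The implication (i)$\Rightarrow$(ii) below is due to Langemets, M\~ottus and Saealle \cite{LMS}. The main new point is its converse.

\begin{thm}\label{thmA}
Let $X$ be a Banach space. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is an SCD space;
\item[(ii)] $X^*$ has the BCP for every equivalent norm on $X$;
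\item[(iii)] $\cB(X)$ has the BCP for every equivalent norm on $X$;
\item[(iv)] for every equivalent norm on $X$ and every separable Banach space $Y$, each subspace of $\cB(X,Y)$ containing $\cF(X,Y)$ has the BCP.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iv): Fix an equivalent norm. Let $S_n=S(f_n,\delta_n)$ be slices such that every slice of $B_X$ contains one of them, and let $(y_k)$ be dense in $S_Y$. We show that the operators $2mf_n\otimes y_k$, $m,n,k\in\N$, are BCP points.

Let $\|T\|=1$, and choose $x_0\in B_X$ with $\|Tx_0\|>1/2$. If $y^*(Tx_0)>1/2$, then $\{x\in B_X:y^*(Tx)>1/2\}$ is a slice, so it contains some $S_n$. Hence the $w^*$-closed convex sets
\[
H_n=\{y^*\in Y^*:\ y^*(Tx)\ge1/2\text{ for all }x\in S_n\}
\]
cover a $w^*$-slice of $B_{Y^*}$. By Lemma \ref{choquet}, some $H_n+\frac14B_{Y^*}$ contains a $w^*$-slice $S^*(y,\eta)$. If $\|y_k-y\|<\eta/2$, it also contains $S^*(y_k,\eta/2)$. Thus $y^*(Tx)\ge1/4$ for all $x\in S_n$ and $y^*\in S^*(y_k,\eta/2)$. Now apply Lemma \ref{rankone} with $\delta=1/m\le\min\{\delta_n,\eta/2,1/4\}$.

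(iv)$\Rightarrow$(iii): First note the following known fact.
\begin{equation}\label{sep}
\text{If $\cB(X,Y)$ has the BCP for some $Y$, then $X$ is separable.}
\end{equation}
Indeed, the norms of countably many operators $U$ can be computed on one separable subspace of $X$. If $X$ is not separable, some operator $T$ of norm one vanishes on that subspace, and then $\|U-T\|\ge\|U\|$ for all these $U$. So (iv) with $Y=\R$ shows that $X$ is separable, and we may take $Y=X$.

(iii)$\Rightarrow$(ii): If $\cB(X,Y)$ has the BCP, then so does $X^*$, by \cite[Theorem 3.2]{LLLZ}.

(ii)$\Rightarrow$(i): By \eqref{sep}, $X$ is separable. Suppose that it is not SCD, and take $A$ and $L$ from Theorem \ref{body}. The closed convex hull of $A\cup(-A)$ is the unit ball of an equivalent norm on $X$. Its dual norm is
\[
N(a)=\max\{h_A(a),h_A(-a)\}.
\]
Let $D\subset X^*$ be countable; we may assume that $D=-D$. By the Baire category theorem we can choose first
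\[
f\in\bigcap_{a\in D}L(a)\qquad\text{and then}\qquad
f'\in L(-f)\cap\bigcap_{a\in D}L(a+f).
\]
Put $g=f'-f$. Since $0\in A$, we have $h_A(g)=h_A(-f)+1\ge1$, so $g\ne0$.

Let $a\in D$. Then $h_A(a+f+f')=h_A(a)+2$. As $f,f'\le1$ on $A$, there are points $x_k\in A$ with
\[
a(x_k)\to h_A(a),\qquad f(x_k)\to1,\qquad f'(x_k)\to1 .
\]
Therefore $g(x_k)\to0$, and $h_A(a+tg)\ge h_A(a)$ for every $t\in\R$. The same holds for $-a$. Hence $N(a-g/N(g))\ge N(a)$ for all $a\in D$. So $(X^*,N)$ fails the BCP, which contradicts (ii).
\end{proof}

For a separable space, $B_X$ is SCD exactly when $X^*$ has ball-covering index $1$ \cite[Theorem A]{LMS}. This yields the following self-improvement, whose analogue for a single norm is false \cite{LMS}.

\begin{cor}
Suppose that $X^*$ has the BCP for every equivalent norm on $X$. Then for every such norm and every $\alpha<1$, countably many balls $B(a_n,r_n)$ with $\|a_n\|-r_n\ge\alpha$ cover $S_{X^*}$.
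\end{cor}

The BCP does not pass even to $1$-complemented subspaces \cite{LLLZ}. In contrast, being SCD passes to closed subspaces and is a three-space property \cite[Section 3]{AKMMS}.

\begin{cor}
The property ``$\cB(X)$ has the BCP for every equivalent norm on $X$'' passes to closed subspaces of $X$ and is a three-space property.
\end{cor}

\section{The Radon--Nikod\'ym Property and the BCP of $\cB(X,Y)$}

We now allow $Y$ to be nonseparable. The positive results of this section and the next rest on the following consequence of Lemma \ref{rankone}.

\begin{lemma}\label{small}
Let $T\in\cB(X,Y)$ with $\|T\|=1$, and let $x_0\in B_X$ satisfy $\|Tx_0\|\ge s>0$. Put $v=Tx_0/\|Tx_0\|$, and suppose that $\|a-v\|\le\|a\|-\alpha$ for some $a\in Y$ and $\alpha>0$. If
\[
0<\delta\le\min\Big\{\frac{s\alpha}4,\frac{\alpha}{2\|a\|}\Big\}\quad\text{and}\quad S(f,\delta)\subset B\Big(x_0,\frac{s\alpha}4\Big),
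\]
then $\big\|\frac2\delta f\otimes\frac a{\|a\|}-T\big\|\le\frac2\delta-\delta$.
\end{lemma}

\begin{proof}
For $y^*\in S^*(a/\|a\|,\delta)$ we have $y^*(v)\ge y^*(a)-\|a-v\|\ge\alpha/2$. Hence $y^*(Tx)\ge s\alpha/2-s\alpha/4\ge\delta$ for all $x\in S(f,\delta)$, and Lemma \ref{rankone} applies.
\end{proof}

Our test space $Y_0$ is a twisted sum in the style of Johnson and Lindenstrauss \cite{JL}. Let $W=C[0,1]$. Choose finite-dimensional subspaces $\{0\}=W_1\subset W_2\subset\cdots$ whose union is dense in $W$, and let $\Gamma$ be a set of cardinality $\aleph_1$. For $z:\Gamma\to W$ put
\[
\|z\|_Z=\sup\Big\{\sum_{n=1}^N\dist(z(\gamma_n),W_n):\ N\in\N,\ \gamma_1,\dots,\gamma_N\in\Gamma\text{ distinct}\Big\}.
\]
This dominates $\sup_\gamma\|z(\gamma)\|$, and the functions with $\|z\|_Z<\infty$ form a Banach space. Let $Z$ be the closure in it of the finitely supported functions. Then $Z\subset c_0(\Gamma,W)$. We write $w1_\gamma$ for the function with value $w$ at $\gamma$ and $0$ elsewhere, so that $\|w1_\gamma\|_Z=\|w\|$.

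Choose $w_k^*\in W^*$ that separate the points of $W$ and satisfy $\sum_k\|w_k^*\|\le1$. Let $(A_{\gamma,k})_{\gamma\in\Gamma,k\in\N}$ be infinite subsets of $\N$ with pairwise finite intersections. Let $J\subset\ell_\infty$ be the closed span of $c_0$ and the indicators $1_{A_{\gamma,k}}$. The formula $(qu)(\gamma,k)=\lim_{i\in A_{\gamma,k}}u_i$ defines a quotient map $q$ of $J$ onto $c_0(\Gamma\times\N)$ with kernel $c_0$. Put
\[
Y_0=\{(z,u)\in Z\times J:\ (qu)(\gamma,k)=w_k^*(z(\gamma))\text{ for all }\gamma,k\}.
\]

\begin{lemma}\label{Y0}
The space $Y_0$ has the RBCP.
\end{lemma}

\begin{proof}
By \cite[Corollary 2.3]{LSS}, a G\^ateaux differentiability space with Corson's property (C) and a $w^*$-separable dual has the RBCP. We check these three hypotheses.

The inclusion of $c_0(\Gamma,W_m)$ into $Z$ has norm at most $m$, and the union of the ranges is dense. So $Z$ is weakly compactly generated. In particular, it has property (C) and is Asplund generated. The space $J$ is Asplund, because $c_0$ and $J/c_0$ are. Thus $Y_0$ is a closed subspace of an Asplund generated space. Every such subspace is weak Asplund \cite{St}, and hence a G\^ateaux differentiability space.

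The projection of $Y_0$ to $Z$ is onto, with kernel $\{0\}\times c_0$. Since (C) is a three-space property \cite{Pol}, $Y_0$ has (C). Finally, if $(z,0)\in Y_0$ then $z=0$. So the functionals $(z,u)\mapsto u_i$ separate the points of $Y_0$, and $Y_0^*$ is $w^*$-separable.
\end{proof}

The implication (i)$\Rightarrow$(ii) of the next theorem is contained in \cite{MPSS}. We include its short proof.

\begin{thm}\label{thmB}
Let $X$ be a Banach space. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is separable and has the RNP;
\item[(ii)] for every equivalent norm on $X$ and every Banach space $Y$ with the BCP, each subspace of $\cB(X,Y)$ containing $\cF(X,Y)$ has the BCP;
\item[(iii)] $\cB(X,Y_0)$ has the BCP for all equivalent norms on $X$ and on $Y_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): For any equivalent norm, $B_X$ is the closed convex hull of its strongly exposed points \cite{Ph}. Choose a sequence $(x_n)$ of them with dense span, and strongly exposing functionals $f_n\in S_{X^*}$. Let $D\subset Y\setminus\{0\}$ be a countable set of BCP points. If $\|T\|=1$, then $Tx_n\ne0$ for some $n$. Lemma \ref{small} applies to $x_n$, $f_n$, some $a\in D$ and $\delta=1/m$ with $m$ large. So the operators $2mf_n\otimes a/\|a\|$ are BCP points.

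(ii)$\Rightarrow$(iii) follows from Lemma \ref{Y0}.

(iii)$\Rightarrow$(i): By \eqref{sep}, $X$ is separable. Suppose that it fails the RNP. By the theorem of Davis and Phelps \cite{DP}, it has an equivalent norm whose unit ball is not dentable. Fix this norm and $c\in(0,1)$ such that all slices of $B_X$ have diameter greater than $8c$. By the Banach--Mazur theorem we regard $X$ isometrically as a subspace of $W$. We claim that
\begin{equation}\label{far}
\text{for each $n$, every slice of $B_X$ contains some $x$ with }\dist(x,W_n)\ge c .
\end{equation}
Otherwise, since bounded subsets of $W_n$ are relatively compact, some slice is covered by finitely many balls $B(x_i,3c)$ with $x_i\in X$. By Goldstine's theorem, the corresponding $w^*$-slice of $B_{X^{**}}$ is covered by the sets $x_i+3cB_{X^{**}}$. Lemma \ref{choquet} then gives a slice of $B_X$ inside some $B(x_i,4c)$, contrary to the choice of $c$.

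Give $Y_0$ the norm $\|z\|_Z+c\|u\|_\infty$. Let $D\subset\cB(X,Y_0)$ be countable, and write $Ux=(U'x,U''x)$ for $U\in D$. Elements of $Z$ have countable support and $X$ is separable. So we can find $\gamma\in\Gamma$ with $(U'x)(\gamma)=0$ for all $U\in D$ and $x\in X$. Define a nonzero operator $T:X\to Y_0$ by
\[
Tx=\Big(x1_\gamma,\ \sum_kw_k^*(x)1_{A_{\gamma,k}}\Big).
\]
The second coordinate has supremum norm at most $\|x\|$.

Fix $U\in D$, $t\in\R$ and $\eps>0$. There are distinct $\gamma_1,\dots,\gamma_N$ such that the seminorm
\[
p(x)=\sum_{n=1}^N\dist\big((U'x)(\gamma_n),W_n\big)+c\|U''x\|_\infty
\]
exceeds $\|U\|-\eps$ somewhere on $B_X$. We may assume that $\gamma_n\neq\gamma$ for all $n$, since a term with index $\gamma$ is zero and any unused index can replace it. By the Hahn--Banach theorem there is $f\in X^*$ with $f\le p$ and $\|f\|>\|U\|-\eps$. By \eqref{far} there is $x\in B_X$ with $f(x)>\|U\|-\eps$ and $\dist(x,W_{N+1})\ge c$. Using the indices $\gamma_1,\dots,\gamma_N,\gamma$ in the norm of $Z$, we get
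\[
\|(U-tT)x\|\ge p(x)+|t|\dist(x,W_{N+1})-c|t|>\|U\|-\eps .
\]
Hence $\|U-tT\|\ge\|U\|$ for all $U\in D$ and $t\in\R$. So $\cB(X,Y_0)$ fails the BCP, which contradicts (iii).
\end{proof}

\section{Superreflexivity and the UBCP of $\cB(X,Y)$}

For the UBCP we have to control slices of a fixed depth. We use a theorem of James \cite{J}: if a Banach space is not superreflexive, then for all $\theta\in(0,1)$ and $l\in\N$ its unit ball contains points $x_1,\dots,x_l$ with
\[
\dist(\co\{x_1,\dots,x_i\},\co\{x_{i+1},\dots,x_l\})\ge\theta\qquad(1\le i<l).
\]
The next lemma turns these points into a finite-dimensional substitute for a non-dentable set.

\begin{lemma}\label{tree}
Suppose that $X$ is not superreflexive. Let $E\subset X$ be a finite-dimensional subspace and $\eta>0$. There are a finite-dimensional subspace $F\supset E$ and a compact set $C$, with $0\in C\subset5B_F$, having the following property. For every $f\in X^*$ there are $v\in F$ and $d\in B_F$ with
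\[
v\pm d\in C,\qquad f(v\pm d)\ge h_C(f)-\eta\|f\|,\qquad\dist(d,E)\ge1/4 .
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge8/\eta$. Apply James' theorem to the non-superreflexive space $X/E$, with $\theta=3/4$ and $l=2^N$. Lift the resulting points to $\frac32B_X$ and multiply them by $2/3$. This gives $x_1,\dots,x_{2^N}\in B_X$. Let $F$ be spanned by $E$ and these points. For $0\le k\le N$, let $L_k$ consist of the averages of the $x_i$ over the $2^k$ consecutive blocks of length $2^{N-k}$. If $k<N$ and $w\in L_k$, there is $d\in B_F$ with $w\pm d\in L_{k+1}$ and $\dist(d,E)\ge1/4$. Put
\[
C=\bigcup_{k=0}^N\Big(4\Big(1-\frac kN\Big)B_F+L_k\Big).
\]
Then $C$ is compact and $0\in C\subset5B_F$.

Let $f\in X^*$, $r=\|f|_F\|$ and $t_k=4(1-k/N)r+h_{L_k}(f)$. Since $t_0\ge3r\ge t_N$, we have $h_C(f)=t_k$ for some $k<N$. From $t_{k+1}\le t_k$ we get $h_{L_{k+1}}(f)\le h_{L_k}(f)+4r/N$. Choose $w\in L_k$ with $f(w)=h_{L_k}(f)$, and take $d$ as above. Then $|f(d)|\le4r/N$. Choose $b\in B_F$ with $f(b)=r$, and put $v=4(1-(k+1)/N)b+w$. Then $v\pm d\in C$ and $f(v\pm d)\ge t_k-8r/N$.
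\end{proof}

We now combine infinitely many of these sets into one norm. Each point of $B_X$ receives one set for every dyadic size of its distance to a chain of finite-dimensional subspaces. From here on $M=24\cdot23$, and again $W=C[0,1]$.

\begin{lemma}\label{norm}
Let $X$ be separable and not superreflexive. There are a closed convex symmetric set $B$, with $B_X\subset B\subset21B_X$, and norm one operators $Q_n:X\to W$, $n\geq0$, such that
\[
\sup_{y\in B}\Big(f(y)+M\dist(Q_ny,\R w)-\|Q_ny\|\Big)\ge h_B(f)
\]
whenever $w\in W$, $f\in X^*$ and $\|f\|\le2^{n-1}$.
\end{lemma}

\begin{proof}
Let $(\xi_n)_{n\ge0}$ be dense in $X$, and put $E_0=\{0\}$. Given $E_n$, apply Lemma \ref{tree} with $\eta=2^{-n}$ to $E_n$ to get $(F_n,C_n)$. Apply it again, with the same $\eta$, to $F_n$ to get $(F_n',C_n')$. Put $E_{n+1}=F_n'+\R\xi_n$ and $G_n=C_n+C_n'$. Then $G_n$ is compact and $0\in G_n\subset10B_{E_{n+1}}$. By embedding $X/E_n$ isometrically into $W$ we obtain $Q_n$ with $\|Q_nx\|=\dist(x,E_n)$.

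For $x\in B_X$ let $I(x)=\{k\ge0:2^{-k}\le\|x\|\}$. For $k\in I(x)$ put
\[
n_k(x)=\max\{n\ge0:\dist(x,E_n)\ge2^{-k}\},
\]
which is finite because $\bigcup E_n$ is dense. Define
\[
P(x)=x+\sum_{k\in I(x)}2^{-k}G_{n_k(x)} .
\]
Then $P(x)$ is compact and $x\in P(x)\subset21B_X$. Let $B$ be the closed convex hull of all the sets $\pm P(x)$.

Fix $n$, $w$ and $f$. The function $\sigma(y)=\dist(Q_ny,\R w)$ is a seminorm. By symmetry it suffices to find, for each $x\in B_X$, a point $y\in P(x)$ with
\begin{equation}\label{goal}
f(y)+M\sigma(y)-\|Q_ny\|\ge h_{P(x)}(f).
\end{equation}
If $x\in E_n$, then $n_k(x)<n$ for all $k\in I(x)$. So $P(x)\subset E_n$, and any maximizer of $f$ on $P(x)$ will do.

Otherwise let $k\geq0$ be least with $2^{-k}\le\dist(x,E_n)$, and put $m=n_k(x)\ge n$. Then $\dist(x,E_n)\le2^{1-k}$. For $j\in I(x)$ with $j<k$ we have $n_j(x)<n$, and so $G_{n_j(x)}\subset E_n$. Therefore
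\begin{equation}\label{upper}
\|Q_ny\|\le2^{1-k}+10\cdot2^{1-k}=22\cdot2^{-k}\qquad(y\in P(x)).
\end{equation}
Let $(v,d)$ and $(v',d')$ be given by Lemma \ref{tree} for $f$ and the sets $C_m$ and $C_m'$. In the summand of $P(x)$ with index $k$ take $v+v'\pm d\pm d'$, and in every other summand take a maximizer of $f$. We obtain four points $y=y_0+2^{-k}(\pm d\pm d')$ of $P(x)$, each satisfying
\begin{equation}\label{loss}
f(y)\ge h_{P(x)}(f)-2^{-k}\cdot2^{1-m}\|f\|\ge h_{P(x)}(f)-2^{-k}.
\end{equation}

We claim that $\max\{\sigma(d),\sigma(d')\}\ge c$, where $c=1/24$. Put $e=Q_nd$ and $e'=Q_nd'$. Then $\|e\|\ge1/4$ and $\|e'\|\le1$. Also $\dist(e',\R e)\ge1/4$, because $E_n+\R d\subset F_m$. If $\|e-sw\|<c$ and $\|e'-s'w\|<c$, then $s\neq0$ and $|s'/s|<(1+c)/(1/4-c)=5$. This gives $\|e'-(s'/s)e\|<6c=1/4$, a contradiction.

It follows that one of the four points satisfies $\sigma(y)\ge2^{-k}/24$, that is, $M\sigma(y)\ge23\cdot2^{-k}$. Together with \eqref{upper} and \eqref{loss}, this proves \eqref{goal}.
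\end{proof}

Next we define the test space $Y_1$. Let $\Delta$ be the Cantor set, and let $\ell_1(\Delta,W)$ be the $\ell_1$-sum of copies of $W$ indexed by the points of $\Delta$. Fix a countable dense subset of $W$ and a countable symmetric $1$-norming subset of $B_{W^*}$. There are only countably many pairs of locally constant maps from $\Delta$ into these two sets. List them as $(w_j,w_j^*)_{j\in\N}$, with each pair repeated infinitely often. For $z\in\ell_1(\Delta,W)$ put
\[
\varphi_j(z)=\sum_{\gamma\in\Delta}\langle w_j^*(\gamma),z(\gamma)\rangle,\qquad
p_j(z)=\sum_{\gamma\in\Delta}\dist(z(\gamma),\R w_j(\gamma)).
\]
Both $|\varphi_j(z)|$ and $p_j(z)$ are at most $\|z\|_1$. A locally constant map can take prescribed values on a finite set. Hence, for all $z$ and $\eps>0$,
\begin{equation}\label{many}
\varphi_j(z)>\|z\|_1-\eps\ \text{ and }\ p_j(z)<\eps\quad\text{for infinitely many }j .
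\end{equation}
Let $Y_1=\ell_1(\Delta,W)\times c_0$, with
\[
\|(z,u)\|=\sup_j\big(|\varphi_j(z)+u_j|+Mp_j(z)\big).
\]
By \eqref{many} we have $\|z\|_1\le\|(z,u)\|$, and hence $\|u\|_\infty\le2\|(z,u)\|$. So this norm is equivalent to the product norm.

\begin{lemma}\label{Y1}
The space $Y_1$ has the UBCP.
\end{lemma}

\begin{proof}
Let $\|(z,u)\|=1$ and $\alpha=1/(5M)$. There is $j$ with
\[
|\varphi_j(z)+u_j|-Mp_j(z)\ge\alpha .
\]
If $\|z\|_1\ge1/(4M)$, this follows from \eqref{many} and $u_j\to0$. Otherwise $Mp_j(z)<1/4$ for all $j$, and we take $j$ with $|\varphi_j(z)+u_j|+Mp_j(z)>3/4$.

Let $s$ be the sign of $\varphi_j(z)+u_j$, and put $a=(0,2se_j)$, where $(e_j)$ is the unit vector basis of $c_0$. Then $\|a\|=2$ and
\[
\|a-(z,u)\|\le\max\{2-|\varphi_j(z)+u_j|+Mp_j(z),\,1\}\le2-\alpha. \qedhere
\]
\end{proof}

We can now finish the answer to Question 2. The use of uniformly deep small slices in (i)$\Rightarrow$(ii) goes back to Finet \cite{F}.

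\begin{thm}\label{thmC}
Let $X$ be a Banach space. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is separable and superreflexive;
\item[(ii)] for every equivalent norm on $X$ and every Banach space $Y$ with the UBCP, each subspace of $\cB(X,Y)$ containing $\cF(X,Y)$ has the UBCP;
\item[(iii)] $\cB(X,Y_1)$ has the SBCP for every equivalent norm on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Fix an equivalent norm $\|\cdot\|$ on $X$. Let the countable set $D\subset RB_Y\setminus\{0\}$ and $\alpha>0$ witness the UBCP of $Y$. By Enflo's theorem \cite{E}, there is an equivalent uniformly convex norm $|\cdot|\le\|\cdot\|$. Its square $\psi$ is uniformly convex on bounded sets. So there is $\omega\in(0,1/2)$ such that
\begin{equation}\label{uc}
\psi(x)\ge\psi(x_0)+\ell(x-x_0)+2\omega
\end{equation}
whenever $x,x_0\in B_X$, $\|x-x_0\|\ge\alpha/8$ and $\ell$ is a subgradient of $\psi$ at $x_0$. Such a subgradient satisfies $\|\ell\|\le2$.

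Since $X$ is separable and reflexive, there is a dense sequence $(f_n)$ in $S_{X^*}$. Choose $x_n\in B_X$ with
\[
4f_n(x_n)+\psi(x_n)>\sup_{B_X}(4f_n+\psi)-\omega .
\]
As $0\le\psi\le1$ on $B_X$, we have $f_n(x_n)>5/8$. Let $\ell_n$ be a subgradient of $\psi$ at $x_n$, and put $g_n=4f_n+\ell_n$. Then $2\le\|g_n\|\le6$. If $x\in B_X$ and $\|x-x_n\|\ge\alpha/8$, then \eqref{uc} gives
\[
g_n(x-x_n)\le4f_n(x-x_n)+\psi(x)-\psi(x_n)-2\omega<-\omega .
\]
Hence $S(g_n/\|g_n\|,\omega/6)\subset B(x_n,\alpha/8)$.

Put $\delta=\min\{\omega/6,\alpha/8,\alpha/(2R)\}$. If $\|T\|=1$, there are $y^*\in B_{Y^*}$ and $n$ with $\|T^*y^*-f_n\|<1/8$. Then $\|Tx_n\|>1/2$. By Lemma \ref{small} with $s=1/2$, some $a\in D$ satisfies
\[
\Big\|\frac2\delta\,\frac{g_n}{\|g_n\|}\otimes\frac a{\|a\|}-T\Big\|\le\frac2\delta-\delta .
\]
Since $\delta$ does not depend on $T$, this proves (ii).

(ii)$\Rightarrow$(iii) follows from Lemma \ref{Y1}.

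(iii)$\Rightarrow$(i): By \eqref{sep}, $X$ is separable. Suppose that it is not superreflexive, and take $B$ and $Q_n$ from Lemma \ref{norm}. For $U\in\cB(X,Y_1)$ let $\|U\|_B=\sup_{y\in B}\|Uy\|$. This is the operator norm when $X$ is renormed with unit ball $B$.

Let $D\subset\cB(X,Y_1)$ be countable, with $\|U\|_B\le R$ on $D$. Choose $n$ with $21(M+1)R\le2^{n-1}$. Write $Ux=(U'x,U''x)$, and choose $\gamma\in\Delta$ such that $(U'x)(\gamma)=0$ for all $U\in D$ and $x\in X$. Define
\[
Tx=((Q_nx)1_\gamma,0),\qquad \tau=\|T\|_B .
\]
Then $1\le\tau\le21(M+1)$.

Fix $U\in D$ and $\eps>0$. For some $j$, the seminorm
\[
p(x)=|\varphi_j(U'x)+(U''x)_j|+Mp_j(U'x)
\]
exceeds $\|U\|_B-\eps$ somewhere on $B$. By the Hahn--Banach theorem there is $f\in X^*$ with $f\le\tau p$ and $h_B(f)>\tau(\|U\|_B-\eps)$. Since $B_X\subset B$, we have $\|f\|\le\tau R\le2^{n-1}$. For $y\in B$, the $j$th term in the norm of $Y_1$ gives
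\[
\|(\tau U-T)y\|\ge\tau p(y)-\|Q_ny\|+M\dist(Q_ny,\R w_j(\gamma)).
\]
By Lemma \ref{norm} with $w=w_j(\gamma)$, the supremum of the right-hand side over $B$ is at least $h_B(f)$. Letting $\eps\to0$, we obtain $\|U-T/\tau\|_B\ge\|U\|_B$ for all $U\in D$. So no bounded countable set is a set of BCP points, which contradicts (iii).
\end{proof}

\end{document}
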